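\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\One}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Tree decay of cumulants in the Ising model]{Tree decay of cumulants in the Ising model:\\ a short proof and a planar exception}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dousse and F\'eray stated that, in three regimes of the Ising model, joint cumulants of spins decay exponentially in the tree-length, at a rate independent of their order. This gives the spins a weighted dependency graph. We give one short proof for the three regimes, in which an induction and the Schwarz lemma replace the cluster expansions. It covers every case except low temperature in dimensions $1$ and $2$, where we show that the statement is false and find the right order of the decay rate. The central limit theorems for patterns remain true in all dimensions.
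\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Cumulants in the Ising model}
The Ising model on $\Z^d$ is a random field of spins $\sigma_i=\pm1$, governed by an inverse temperature $\beta\ge0$ and a magnetic field $h$. We work with the infinite-volume measure obtained from $+$ boundary conditions, and ask how fast the joint cumulant $\ka(\sigma_{i_1},\dots,\sigma_{i_r})$ decays when the sites move apart. The spread of $A=\{i_1,\dots,i_r\}$ is measured by its \emph{tree-length} $\ell_T(A)$, the least number of edges in a connected subgraph of $\Z^d$ containing $A$.

Lebowitz and Penrose \cite{LP} deduced decay of correlations from analyticity. Along this line, Duneau, Iagolnitzer and Souillard \cite{DIS} obtained decay in $\ell_T(A)$ in a magnetic field and at high temperature; see also \cite{FR} for $h\neq0$. Bertini, Cirillo and Olivieri \cite{BCO} derived tree decay combinatorially from a convergent expansion of the free energy. Cumulants at low temperature were studied by Malyshev and Minlos \cite{MM}, by Dobrushin \cite{Dob}, and by Jaffe and Moser \cite{JM}, whose temperature threshold depends on $r$.

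Dousse and F\'eray \cite[Theorem 1.1]{DF} state a bound $D_r\eps^{\ell_T(A)}$, with $\eps<1$ depending only on $d$, at very high temperature, in a strong field and at very low temperature. They use a separate cluster expansion in each regime. We prove their statement in every case where it is true.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $0<\eps<1$. There are positive constants $\beta_1,\beta_2,h_1$ and $(D_r)_{r\ge1}$, depending only on $d$ and $\eps$, such that the following holds in each of the regimes
\begin{description}
\item[strong magnetic field] $h>h_1$, with any $\beta\ge0$;
\item[very high temperature] $h=0$ and $\beta<\beta_1$;
\item[very low temperature] $h=0$, $\beta>\beta_2$ and $d\ge3$.
\end{description}
For all sites $i_1,\dots,i_r$, distinct or not, and $A=\{i_1,\dots,i_r\}$,
\[ |\ka(\sigma_{i_1},\dots,\sigma_{i_r})|\le D_r\,\eps^{\ell_T(A)}. \]
\end{theorem}

The condition $d\ge3$ is absent from \cite{DF}, but it cannot be removed. For $d=1$ this is only because $\eps$ must depend on $\beta$ (Section~\ref{sec:one}). In the plane it must depend on $r$. Below, $\diam$ is the diameter for the sup norm.

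\begin{theorem}\label{thm:plane}
Let $d=2$ and $h=0$.
\begin{enumerate}
\item For $\beta>\beta_2$, with the notation of Theorem~\ref{thm:main},
\[ |\ka(\sigma_{i_1},\dots,\sigma_{i_r})|\le D_r\,\eps^{\diam A}\le D_r\,\eps^{\ell_T(A)/(4\sqrt r)}. \]
\item Suppose that $m_*:=\langle\sigma_0\rangle>0$, as is the case for all large $\beta$, and put $\theta=(1-e^{-4\beta})(1+e^{8\beta})^{-2}$. Let $k\ge2$ be even. If $\delta\in(0,1)$ and $D>0$ satisfy
\[ |\ka(\sigma_i;\,i\in B)|\le D\,\delta^{\ell_T(B)}\quad\text{whenever } 2\le|B|\le k^2, \]
then $\delta\ge\theta^{24/k}$. In particular, no $\delta<1$ works for cumulants of all orders, whatever the prefactors.
\end{enumerate}
\end{theorem}

Thus the best rate valid for all planar cumulants of order at most $r$ has order $1/\sqrt r$. The faulty step in \cite{DF} is in the proof of Lemma 3.9, where a cluster of contours surrounding $A$ is said to have size at least $2\ell_T(A)$. A cube of side $n$ has $2dn^{d-1}$ boundary faces and tree-length $n^d-1$. We show that for $d\ge3$ this defect can be absorbed in $D_r$.

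Our proof of Theorem~\ref{thm:main} runs as follows. Each moment is a ratio of two polymer partition functions in a small parameter $x$, and it stays bounded for complex $x$. The cumulant is a polynomial in the moments, so it is bounded too. It vanishes to high order at $x=0$, and the Schwarz lemma concludes.

The polymer representations are classical \cite{FV}, the induction in Lemma~\ref{lem:moments} is Dobrushin's \cite{Dob}, and the use of a zero of high order comes from \cite{LP,DIS}. The simplification comes from applying these tools to the moments one at a time. Unlike the moment generating function, a product of spins factorizes even over nested contours, so the three regimes can be treated together. We need no cluster expansion, no Lee--Yang theorem, and none of the combinatorial estimates of \cite{Fer} used in \cite{DF}. We have not found Theorem~\ref{thm:plane} in the literature.

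\subsection{Weighted dependency graphs}
Give each pair of sites a weight $w(i,j)\in[0,1]$, with $w(i,i)=1$. Following F\'eray \cite{Fer}, these weights form a \emph{weighted dependency graph} for the spins if there are constants $C_r$ such that, for all sites $i_1,\dots,i_r$,
\[ |\ka(\sigma_{i_1},\dots,\sigma_{i_r})|\le C_r\max_T\prod_{\{s,t\}\in T}w(i_s,i_t), \]
where $T$ runs over the trees on $[r]=\{1,\dots,r\}$. The next result is \cite[Theorem 1.2]{DF}, corrected in the plane.

\begin{theorem}\label{thm:wdg}
In the regimes of Theorem~\ref{thm:main}, the weights $\eps^{\|i-j\|_1/2}$ form a weighted dependency graph for the spins. For $d=2$, $h=0$ and large $\beta$, the weights $\delta^{\|i-j\|_1}$ do not form one for any $\delta<1$, but the weights $\exp(-\sqrt{\|i-j\|_1})$ do.
\end{theorem}

\subsection{Central limit theorems}
The applications in \cite{DF} survive the correction. Call \emph{indicator} a variable $\prod_{i\in B}(1\pm\sigma_i)/2$, where the \emph{support} $B$ has a fixed size $m$, and let $\Lambda_n=[-n,n]^d\cap\Z^d$. The number $S_n$ of occurrences of a \emph{local pattern} is the sum of the translates of one indicator by the vectors of $\Lambda_n$. For a \emph{global pattern}, $S_n$ is a sum of indicators, one for each $m$-subset of $\Lambda_n$ whose coordinates are in prescribed relative orders.

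\begin{theorem}\label{thm:clt}
Consider any of the three regimes, with low temperature now allowed in every dimension.
\begin{enumerate}
\item For a local pattern, $(S_n-\langle S_n\rangle)/\sqrt{|\Lambda_n|}$ converges in law to $\mathcal N(0,v^2)$ for some $v\ge0$.
\item For a global pattern with $\Var S_n\ge c|\Lambda_n|^{2m-2+\eta}$ for some $c,\eta>0$, the variable $(S_n-\langle S_n\rangle)/\sqrt{\Var S_n}$ converges in law to $\mathcal N(0,1)$.
\end{enumerate}
\end{theorem}

The variance hypothesis is the one used in the proof of \cite[Theorem 1.4]{DF}; the statement there prints $n$ for $|\Lambda_n|$.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}, and also gives Theorem~\ref{thm:plane}(1). The counterexamples are in Section~\ref{sec:low}, and Theorems~\ref{thm:wdg} and~\ref{thm:clt} are deduced in Section~\ref{sec:appl}. References to \cite{DF} are to the arXiv version of October 2016.

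\section{Preliminaries}\label{sec:prelim}

\subsection{The Ising model}
For a box $\Lambda\subset\Z^d$, let $\EE_\Lambda$ be the set of lattice edges with at least one endpoint in $\Lambda$. Fix $\sigma_i=+1$ outside $\Lambda$, and let $\langle\cdot\rangle_\Lambda$ be the expectation for the probability measure proportional to
\[ \exp\Big(\beta\sum_{\{i,j\}\in\EE_\Lambda}\sigma_i\sigma_j+h\sum_{i\in\Lambda}\sigma_i\Big). \]
As $\Lambda\uparrow\Z^d$, these measures converge to a translation invariant measure \cite[Chapter 3]{FV}, whose expectation and cumulants are written $\langle\cdot\rangle$ and $\ka$. We put $\sigma_B=\prod_{i\in B}\sigma_i$, and use the same notation for other variables indexed by sites. For a set of sites $S$, we write $\partial S$ for the set of edges with exactly one endpoint in $S$.

\subsection{Joint cumulants}
The joint cumulant of $Y_1,\dots,Y_r$ is the following polynomial in the moments $M_J=\langle\prod_{j\in J}Y_j\rangle$:
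\begin{equation}\label{eq:cum}
[t_1\cdots t_r]\log\Big(\sum_{J\subseteq[r]}M_J\prod_{j\in J}t_j\Big)
=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{J\in\pi}M_J ,
\end{equation}
where $\pi$ runs over the set partitions of $[r]$. We put $c_r=\sum_\pi(|\pi|-1)!$. For $r\ge2$, adding constants to the $Y_j$ does not change the cumulant.

Formula \eqref{eq:cum} makes sense for any complex numbers $M_J$ with $M_\emptyset=1$. It gives $0$ if there is a partition $[r]=I'\sqcup I''$ into nonempty sets such that
\begin{equation}\label{eq:split}
M_J=M_{J\cap I'}\,M_{J\cap I''}\quad\text{for all }J .
\end{equation}
Indeed, the logarithm is then a sum of two series, neither of which contains all the variables.

\subsection{Tree-lengths}
Let $\ell'_T(A)$ be the least $\|\cdot\|_1$-length of a tree with vertex set exactly $A$. Walking around an optimal lattice tree and listing the points of $A$ as they appear gives the second of the standard inequalities
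\begin{equation}\label{eq:two}
\ell_T(A)\le\ell'_T(A)\le2\ell_T(A).
\end{equation}
Clearly $\diam A\le\ell_T(A)$. In the other direction,
\begin{equation}\label{eq:comb}
\ell_T(A)\le4\sqrt r\,\diam A\qquad\text{if }A\subset\Z^2,\ |A|\le r .
\end{equation}
To see this, translate $A$ into $[0,n]^2$ with $n=\diam A$, and let $k=\lceil\sqrt r\rceil$. Take the left side of the square and the $k$ horizontal segments at heights $\lceil jn/k\rceil$, $0\le j<k$. Each point of $A$ is within distance $n/k$ of one of these segments, so $\ell_T(A)\le(k+1)n+rn/k\le4\sqrt r\,n$.

\section{Polymers and bounds on joint cumulants}\label{sec:proof}

Throughout this section the box $\Lambda$ is fixed and $\Delta=6d$. At low temperature we assume only $d\ge2$.

\subsection{One representation for the three regimes}
In each regime we shall specify:
\begin{itemize}
\item a finite graph with degrees at most $\Delta$, whose vertices we call \emph{cells};
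\item a family $\PP$ of nonempty connected sets of cells, called \emph{polymers};
\item for each polymer $\ga$, a set of sites $\hat\ga$, called its \emph{shadow};
\item for each $B\subseteq\Lambda$, numbers $\phi_B(\ga)\in[-1,1]$ that depend on $B$ only through $B\cap\hat\ga$.
\end{itemize}
Two polymers are \emph{compatible} if their union is not connected. For $X\subseteq\PP$ and complex variables $\zz=(z_\ga)_{\ga\in\PP}$, put
\[ Z_B(X)=\sum_{\substack{U\subseteq X\\ \text{pairwise compatible}}}\ \prod_{\ga\in U}\phi_B(\ga)\,z_\ga . \]

\begin{lemma}\label{lem:rep}
Let $(x,Y_i)$ be $(e^{-2h},\sigma_i)$ in a strong field, $(\tanh\beta,1+\sigma_i)$ at high temperature, and $(e^{-2\beta},\sigma_i)$ at low temperature. The data above can be chosen so that:
\begin{enumerate}
\item for all $B\subseteq\Lambda$, we have $\langle Y_B\rangle_\Lambda=Z_B(\PP)/Z_\emptyset(\PP)$ at the point $z_\ga=x^{|\ga|}$;
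\item at most $(2\Delta^2)^n$ polymers of size $n$ contain a given cell, and at most $(2\Delta^2)^n$ have a given site in their shadow.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Strong field.} The cells are the sites of $\Lambda$, with the lattice adjacency. Every nonempty connected set is a polymer, and $\hat\ga=\ga$. The configuration whose set of minus spins is $S$ has weight proportional to $x^{|S|}e^{-2\beta|\partial S|}$, and $\sigma_B=(-1)^{|B\cap S|}$. Both factorize over the components of $S$. So (1) holds with $\phi_B(\ga)=(-1)^{|B\cap\ga|}e^{-2\beta|\partial\ga|}$.

\emph{High temperature.} The cells are the edges in $\EE_\Lambda$, adjacent when they share an endpoint. Every nonempty connected set is a polymer, and $\hat\ga$ is its set of endpoints. The weight of a configuration is proportional to
\[ \prod_{\{i,j\}\in\EE_\Lambda}(1+x\sigma_i\sigma_j)=\sum_{F\subseteq\EE_\Lambda}x^{|F|}\sigma_{o(F)}, \]
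where $o(F)$ is the set of sites of $\Lambda$ with odd degree in $F$. The uniform average of $\sigma_{o(F)}Y_B$ is $\One[o(F)\subseteq B]$, which factorizes over the components of $F$. So (1) holds with $\phi_B(\ga)=\One[o(\ga)\subseteq B]$.

\emph{Low temperature.} The cells are the edges in $\EE_\Lambda$, adjacent when they are sides of a common unit square. Call $F\subseteq\EE_\Lambda$ \emph{even} if it contains an even number of sides of each unit square. Then $S\mapsto\partial S$ is a bijection from subsets of $\Lambda$ to even sets. Indeed, every cycle of $\Z^d$ is a sum of unit squares modulo $2$, so an even set is the boundary of exactly two complementary subsets of $\Z^d$. Since $\Z^d\setminus\Lambda$ is connected and contains no cell, exactly one of the two lies in $\Lambda$.

The polymers are the nonempty connected even sets, and $\hat\ga\subseteq\Lambda$ is defined by $\partial\hat\ga=\ga$. A set is even if and only if its components are. The configuration with minus set $S$ has weight proportional to $x^{|\partial S|}$, and $S$ is the symmetric difference of the shadows of the components of $\partial S$. So (1) holds with $\phi_B(\ga)=(-1)^{|B\cap\hat\ga|}$. We record two facts in this regime:
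\begin{itemize}
\item[(a)] if $i\in\hat\ga$, each axis-parallel half-line from $i$ contains an edge of $\ga$, because $\hat\ga$ is finite;
\item[(b)] over a connected set of $n$ cells, each coordinate of the midpoints varies by less than $n$, because it changes by at most $1$ between adjacent cells.
\end{itemize}

\emph{Counting.} A connected set of $n$ cells containing a given cell is the range of a walk of $2n-2$ steps from that cell, so there are at most $\Delta^{2n-2}$ of them. If $|\ga|=n$ and $i\in\hat\ga$, then $\ga$ contains one of at most $2dn$ cells determined by $i$ and $n$. This is clear in the first two regimes. In the third, by (a) and (b), $\ga$ contains one of the first $n$ edges of a fixed half-line from $i$. Since $2dn\Delta^{2n-2}\le(2\Delta^2)^n$, this proves (2).
\end{proof}

\subsection{Bounds on moments}
Put $a=1/(6\Delta^2)$ and $\rho=2^{-\Delta-1}a$, and let $\mathbb D$ be the polydisc $\{\zz:|z_\ga|\le\rho^{|\ga|}\text{ for all }\ga\}$. By Lemma~\ref{lem:rep}(2),
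\begin{equation}\label{eq:half}
\prod_\ga\big(1-a^{|\ga|}\big)\ge1-\sum_{n\ge1}3^{-n}=\frac12 ,
\end{equation}
where the product is over the polymers containing a given cell, or over those with a given site in their shadow.

\begin{lemma}\label{lem:moments}
On $\mathbb D$, no $Z_B(X)$ vanishes, and $|Z_B(\PP)/Z_\emptyset(\PP)|\le4^{|B|}$.
\end{lemma}

\begin{proof}
We show by induction on $|X|$ that $Z_B(X)\ne0$ and
\begin{equation}\label{eq:dob}
\left|\frac{Z_B(X)}{Z_B(X\setminus\{\ga\})}-1\right|\le a^{|\ga|}\qquad\text{for all }\ga\in X .
\end{equation}
We have $Z_B(\emptyset)=1$. If $X_\ga$ is the set of polymers of $X$ compatible with $\ga$, then
\[ Z_B(X)=Z_B(X\setminus\{\ga\})+\phi_B(\ga)\,z_\ga\,Z_B(X_\ga). \]
Pass from $X\setminus\{\ga\}$ to $X_\ga$ by deleting one polymer at a time. Each deleted polymer contains one of the at most $(\Delta+1)|\ga|$ cells in or adjacent to $\ga$. So the induction hypothesis and \eqref{eq:half} give $|Z_B(X_\ga)|\le2^{(\Delta+1)|\ga|}|Z_B(X\setminus\{\ga\})|$. By the choice of $\rho$, this proves \eqref{eq:dob}, and hence $Z_B(X)\neq0$.

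Now $Z_B(\PP)$ and $Z_\emptyset(\PP)$ become equal once we delete the polymers whose shadow meets $B$. By \eqref{eq:dob} and \eqref{eq:half},
\[ \left|\frac{Z_B(\PP)}{Z_\emptyset(\PP)}\right|\le\prod_{\ga:\,\hat\ga\cap B\ne\emptyset}\frac{1+a^{|\ga|}}{1-a^{|\ga|}}\le\prod_{\ga:\,\hat\ga\cap B\ne\emptyset}\big(1-a^{|\ga|}\big)^{-2}\le4^{|B|}.\qedhere \]
\end{proof}

\subsection{Bounds on joint cumulants}
Let $X\subseteq\PP$ be any family, compatible or not, and put $\|X\|=\sum_{\ga\in X}|\ga|$. The \emph{clusters} of $X$ are the connected components of the union of its polymers. The shadow of a cluster is the union of the shadows of the polymers of $X$ in it. Given $A\subseteq\Lambda$, join two points of $A$ when they lie in the shadow of a common cluster. We say that $X$ \emph{links} $A$ if the resulting graph on $A$ is connected. Let $\lambda(A)$ be the least value of $\|X\|$ over the families linking $A$ (infinite if there is none).

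\begin{proposition}\label{prop:key}
Suppose that $x<\rho$. For $i_1,\dots,i_r\in\Lambda$ and $A=\{i_1,\dots,i_r\}$,
\[ |\ka_\Lambda(\sigma_{i_1},\dots,\sigma_{i_r})|\le4^rc_r\,(x/\rho)^{\lambda(A)} . \]
\end{proposition}

\begin{proof}
The case $r=1$ is trivial, so we may replace each $\sigma_i$ by $Y_i$. Since $Y_i^2=1$ or $Y_i^2=2Y_i$, depending on the regime, each product $\prod_{j\in J}Y_{i_j}$ reduces to $b_JY_{B(J)}$, with $B(J)\subseteq\{i_j:j\in J\}$ and $1\le b_J\le2^{|J|-|B(J)|}$. Put
\[ M_J(\zz)=b_J\,Z_{B(J)}(\PP)/Z_\emptyset(\PP), \]
and let $K(\zz)$ be the polynomial \eqref{eq:cum} in these quantities. By Lemma~\ref{lem:moments}, $K$ is holomorphic near $\mathbb D$, and on $\mathbb D$ we have $|M_J|\le4^{|J|}$, so $|K|\le4^rc_r$.

Suppose that $X$ does not link $A$, and set $z_\ga=0$ for all $\ga\notin X$. We claim that $K$ then vanishes identically. Write $A=A'\sqcup A''$ with both parts nonempty, so that no cluster has a shadow meeting both. Let $X'$ consist of the polymers of $X$ lying in clusters whose shadow meets $A'$, and let $X''=X\setminus X'$. Polymers of $X'$ are compatible with those of $X''$. Shadows of polymers of $X'$ avoid $A''$, and those of $X''$ avoid $A'$. Hence, for $B\subseteq A$,
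\[ \frac{Z_B(\PP)}{Z_\emptyset(\PP)}=\frac{Z_{B\cap A'}(X')}{Z_\emptyset(X')}\cdot\frac{Z_{B\cap A''}(X'')}{Z_\emptyset(X'')} . \]
The reduction defining $b_J$ and $B(J)$ is done site by site, so \eqref{eq:split} holds with $I'=\{j:i_j\in A'\}$. This proves the claim.

Consequently, in each monomial of the Taylor series of $K$ at $0$, the polymers that occur form a family linking $A$. So the function $f(z)=K\big((z^{|\ga|})_{\ga\in\PP}\big)$ vanishes to order at least $\lambda(A)$ at $z=0$. It is holomorphic and bounded by $4^rc_r$ for $|z|\le\rho$. The Schwarz lemma gives $|f(x)|\le4^rc_r(x/\rho)^{\lambda(A)}$, and $f(x)$ is our cumulant by Lemma~\ref{lem:rep}(1).
\end{proof}

\subsection{From polymers to trees}

\begin{lemma}\label{lem:geom}
Let $X$ link $A$, with $|A|\le r$ and $\lambda=\|X\|$. In a strong field and at high temperature, $\ell_T(A)\le\lambda$. At low temperature, $\diam A\le\lambda$, and if $d\ge3$ then
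\[ \ell_T(A)\le3\lambda+d^2r^2 . \]
\end{lemma}

\begin{proof}
We may assume $|A|\ge2$. In the first two regimes, distinct clusters have disjoint shadows. So $A$ lies in the shadow of one cluster, which is spanned by a lattice tree with at most $\lambda$ edges.

At low temperature, project on a coordinate axis. By (a) and (b), the shadow of a cluster with $n$ cells projects into an interval of length less than $n$. As $X$ links $A$, the intervals of the clusters whose shadows meet $A$ have a connected union, which contains the projection of $A$. Hence $\diam A\le\lambda$.

Now let $d\ge3$. We first show that every $i\in\hat\ga$ is within lattice distance $d\sqrt{|\ga|}$ of an endpoint of an edge of $\ga$. Let $R\ge1$ be the least integer such that the cube $i+\{-R,\dots,R\}^d$ is not contained in $\hat\ga$. The cube of radius $R-1$ lies in $\hat\ga$ and meets $(2R-1)^{d-1}\ge R^2$ lattice lines in a given direction. Each of them contains an edge of $\ga$ by (a), so $R\le\sqrt{|\ga|}$. Some path of length at most $dR$ from $i$ leaves $\hat\ga$, and so uses an edge of $\ga$.

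Two adjacent cells either share an endpoint or are joined by one lattice edge. So each cluster with $n$ cells extends to a connected subgraph of $\Z^d$ with at most $2n$ edges. Choose a spanning tree of the graph that $X$ defines on $A$. For each of its at most $r-1$ edges $\{i,j\}$, add paths of length at most $d\sqrt\lambda$ from $i$ and from $j$ to a cluster whose shadow contains both. This connects $A$ with at most $2\lambda+2dr\sqrt\lambda\le3\lambda+d^2r^2$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of Theorem~\ref{thm:plane}(1)]
Define the thresholds by $\tanh\beta_1=e^{-2\beta_2}=e^{-2h_1}=\rho\eps^3$, so that $x<\rho\eps^3$ in each regime. Put $D_r=4^rc_r\eps^{-d^2r^2}$. By Proposition~\ref{prop:key}, the cumulant in any box containing $A$ has modulus at most $4^rc_r\eps^{3\lambda(A)}$. By Lemma~\ref{lem:geom}, this is at most $D_r\eps^{\ell_T(A)}$ in the regimes of Theorem~\ref{thm:main}, and at most $D_r\eps^{\diam A}$ at low temperature in the plane. Let $\Lambda\uparrow\Z^d$, and use \eqref{eq:comb} in the planar case.
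\end{proof}

\section{At low temperature, in dimensions one and two}\label{sec:low}

\subsection{Dimension one}\label{sec:one}
For $d=1$ and $h=0$, the spin $\sigma_0$ and the products $\sigma_i\sigma_{i+1}$ are independent, with means $0$ and $\tanh\beta$ respectively. Thus $\ka(\sigma_0,\sigma_n)=(\tanh\beta)^{|n|}$, and no $\eps<1$ works for all large $\beta$. On the other hand,
\begin{equation}\label{eq:one}
|\ka(\sigma_{i_1},\dots,\sigma_{i_r})|\le c_r(\tanh\beta)^{\ell_T(A)} .
\end{equation}
Indeed, give each product $\sigma_i\sigma_{i+1}$ its own mean $z_i$. Every moment is zero or a monomial in the $z_i$, so the cumulant is a polynomial whose coefficients have absolute sum at most $c_r$. By independence it vanishes when $z_i=0$ for some $\min A\le i<\max A$. So each of its monomials has degree at least $\ell_T(A)$.

\subsection{Dimension two}
Let $d=2$, $h=0$ and $m_*>0$. One contour can surround a whole $k\times k$ grid of points, while being about $k$ times shorter than any tree through them. To rule out cancellations, we use two standard devices: duplicated spins, as in Ginibre \cite{Gin}, and the Fortuin--Kasteleyn expansion \cite{FK}. We also use the following consequence of the Griffiths inequalities \cite[Chapter 3]{FV}: for every box $Q$ and $B\subseteq Q$,
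\begin{equation}\label{eq:gks}
\langle\sigma_B\rangle_Q\ge\prod_{i\in B}\langle\sigma_i\rangle_Q\ge m_*^{|B|}.
\end{equation}

Let $k\ge2$ be even, $L\ge1$, $r=k^2$ and $A=\{L,2L,\dots,kL\}^2$. Let $C$ be the cycle bounding the square $[0,(k+1)L]^2$, which has $N=4(k+1)L$ sites and $N$ edges. Let $Q$ be the box of sites strictly inside $C$. Take two independent copies $\sigma,\sigma'$ of the model, and put $q_i=(\sigma_i-\sigma'_i)/2$.

\begin{lemma}\label{lem:lower}
We have $\langle q_A\rangle\ge m_*^r\,\theta^N$.
\end{lemma}

\begin{proof}
It suffices to prove this in each box $\Lambda$ containing $C$. Let $G_\pm$ be the event that $q=\pm1$ at all sites of $C$, let $G=G_+\cup G_-$, and put $p=1-e^{-4\beta}$. We first show that
\begin{equation}\label{eq:pos}
\langle q_A\rangle_\Lambda\ge p^N\langle q_A\One_G\rangle_\Lambda .
\end{equation}
Condition on $s=(\sigma+\sigma')/2$, and let $V=\{i:s_i=0\}$. We have $\sigma_i\sigma_j+\sigma'_i\sigma'_j=2s_is_j+2q_iq_j$. So $q$ vanishes outside $V$, and its conditional law on $\{\pm1\}^V$ is proportional to
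\[ W(q)=\prod_{\{i,j\}\text{ edge in }V}\Big((1-p)+p\,\frac{1+q_iq_j}{2}\Big). \]
If $A\not\subseteq V$, both sides of \eqref{eq:pos} vanish conditionally. Otherwise, expand $W$ by choosing one of the two summands for each edge. Each resulting term, multiplied by $q_A$, is a polynomial in $q$ with nonnegative coefficients, so its sum over $\{\pm1\}^V$ is nonnegative. This settles the case $C\not\subseteq V$, in which $G$ is impossible. If $C\subseteq V$, keep only the terms where the second summand is chosen on every edge of $C$. They add up to $p^N\One_GW$, which proves \eqref{eq:pos}.

Exchanging the two copies changes the sign of $q$, and $r$ is even. So $G_+$ and $G_-$ contribute equally to the right-hand side of \eqref{eq:pos}. Given all the other spins, a spin takes each value with probability at least $(1+e^{8\beta})^{-1}$. Hence $G_+$ has probability at least $(1+e^{8\beta})^{-2N}$. Given $G_+$, the restrictions of $\sigma$ and $-\sigma'$ to $Q$ are independent Ising models with $+$ boundary conditions. By \eqref{eq:gks}, the conditional mean of $q_A$ is then
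\[ 2^{-r}\sum_{B\subseteq A}\langle\sigma_B\rangle_Q\,\langle\sigma_{A\setminus B}\rangle_Q\ge m_*^r . \]
Since $\theta=p(1+e^{8\beta})^{-2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}(2)]
By multilinearity and independence,
\[ \ka(q_i;\,i\in B)=2^{-|B|}\big(1+(-1)^{|B|}\big)\,\ka(\sigma_i;\,i\in B), \]
which is zero when $|B|=1$. If $B\subseteq A$ and $|B|\ge2$, then \eqref{eq:two} gives $\ell_T(B)\ge(|B|-1)L/2\ge|B|L/4$. Writing the moment as a sum over set partitions of $A$, we obtain
\[ m_*^r\,\theta^{4(k+1)L}\le\langle q_A\rangle=\sum_\pi\prod_{B\in\pi}\ka(q_i;\,i\in B)\le D'\,\delta^{k^2L/4}, \]
with $D'$ independent of $L$. Taking $L$-th roots and letting $L\to\infty$ gives $\delta\ge\theta^{16(k+1)/k^2}\ge\theta^{24/k}$.
\end{proof}

\begin{remark}
We have $\theta\ge e^{-17\beta}$ for large $\beta$, so a rate valid up to order $k^2$ is at most $408\beta/k$. The rate $\beta-b\log r$ stated in \cite{JM} for $d\ge2$ therefore also fails in the plane, when $r$ and then $\beta$ are taken large. It rests on the same comparison of a boundary with a tree-length.
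\end{remark}

\section{Weighted dependency graphs and central limit theorems}\label{sec:appl}

\subsection{The weighted dependency graph}
\begin{proof}[Proof of Theorem~\ref{thm:wdg}]
For the weights $\delta^{\|i-j\|_1}$, the maximal weight of a tree is $\delta^{\ell'_T(A)}$. By \eqref{eq:two}, the first assertion follows from Theorem~\ref{thm:main} and the second from Theorem~\ref{thm:plane}(2). For the weights $\exp(-\sqrt{\|i-j\|_1})$ in the plane, every tree has weight at least $\exp(-r\sqrt{2n})$, where $n=\diam A$. Since $\eps^n\exp(r\sqrt{2n})$ is bounded in $n$, Theorem~\ref{thm:plane}(1) concludes.
\end{proof}

\subsection{Central limit theorems for patterns}
We follow the method of cumulants, as in \cite{DF,Fer}, and use two published facts.
\begin{itemize}
\item The formula of Leonov and Shiryaev \cite{LS}. The joint cumulant of $r$ products of random variables is a sum over the partitions of all the factors whose blocks connect the $r$ products. Each partition contributes the product of the cumulants of its blocks.
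\item Janson's criterion \cite[Theorem 1]{Jan}. Variables of mean $0$ and variance $1$ converge in law to $\mathcal N(0,1)$ if, for every large enough $r$, their $r$-th cumulant tends to $0$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By Theorem~\ref{thm:main}, Theorem~\ref{thm:plane}(1) and \eqref{eq:one}, in all cases cumulants of spins are $O(\delta^{\diam A})$ for some $\delta<1$. Here and below, implied constants may depend on $r$, $m$ and the model.

Write $S_n=\sum_{u\in I_n}f_u$, where the indicator $f_u$ has support $B_u$, and fix $r\ge2$. Expand $f_{u_1},\dots,f_{u_r}$ into products of spins and apply the Leonov--Shiryaev formula. For each partition that occurs, there is a tree $T$ on $[r]$ such that, for every $\{s,t\}\in T$, some block has a factor from both $f_{u_s}$ and $f_{u_t}$. The contribution of this partition is thus $O(\delta^{\dist(B_{u_s},B_{u_t})})$ for every edge of $T$, with distances in the sup norm. Hence
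\[ |\ka(f_{u_1},\dots,f_{u_r})|=O\Big(\sum_T\prod_{\{s,t\}\in T}\delta^{\dist(B_{u_s},B_{u_t})/r}\Big). \]
Summing over the indices, one leaf of $T$ at a time, gives
\[ \ka_r(S_n)=O\big(|I_n|\,W_n^{r-1}\big),\qquad W_n=\max_{u\in I_n}\sum_{u'\in I_n}\delta^{\dist(B_u,B_{u'})/r}. \]

For a local pattern, $I_n=\Lambda_n$ and $W_n=O(1)$. So the cumulants of $S_n/\sqrt{|\Lambda_n|}$ of order $r\ge3$ tend to $0$. By translation invariance and dominated convergence, its variance tends to $v^2=\sum_{u\in\Z^d}\Cov(f_0,f_u)$. The method of moments gives (1).

For a global pattern, $|I_n|\le|\Lambda_n|^m$ and $W_n=O(|\Lambda_n|^{m-1})$. So the $r$-th cumulant of $S_n/\sqrt{\Var S_n}$ is $O(|\Lambda_n|^{1-r\eta/2})$, which tends to $0$ for $r>2/\eta$. Janson's criterion gives (2).
\end{proof}

\end{document}
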